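# A short proof of the clique–hub theorem for upper tails in sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya, Ganguly, Lubetzky and Zhao solved the variational problem that governs the upper tail of the count of a fixed graph $H$ in a sparse random graph. We give a short, self-contained proof of their theorem at full strength. Instead of analysing the subgraphs of $H$, we cut the host graph once into two disconnected pieces, in a way that depends on $H$ only through its maximum degree. The proof uses Hölder's inequality, Markov's inequality and one application of the pigeonhole principle.

## 1. Introduction

### The theorem

For a simple graph $H$ with $v(H)$ vertices and $e(H)$ edges, and a symmetric function $W:[n]^2\to[0,1]$, let

$$
t(H,W)=n^{-v(H)}\sum_{x\in[n]^{V(H)}}\ \prod_{uw\in E(H)}W(x_u,x_w).
$$

Put $I_p(z)=z\log\frac zp+(1-z)\log\frac{1-z}{1-p}$. The upper tail variational problem is

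$$
\phi(H,n,p,\delta)=\inf\Big\{\sum_{i<j}I_p(G(i,j))\ :\ t(H,G)\ge(1+\delta)p^{e(H)}\Big\},
$$

where $G$ ranges over symmetric functions $[n]^2\to[0,1]$ with zero diagonal.

Fix an integer $\Delta\ge2$. If $H$ has maximum degree at most $\Delta$, let $\mathcal S(H)$ be the family of independent sets of $H$, including $\emptyset$, all of whose vertices have degree $\Delta$. Then

$$
P_{H^*}(z)=\sum_{S\in\mathcal S(H)}z^{|S|}
$$

is the independence polynomial of the subgraph $H^*$ induced on the vertices of degree $\Delta$.

**Theorem 1** (Bhattacharya–Ganguly–Lubetzky–Zhao [3, Theorem 1.5]). *Let $H$ be a fixed connected graph with maximum degree $\Delta\ge2$. Fix $\delta>0$, and let $\theta$ be the positive solution of $P_{H^*}(\theta)=1+\delta$. If $n^{-1/\Delta}\ll p\ll1$, then*

$$
\lim_{n\to\infty}\frac{\phi(H,n,p,\delta)}{n^2p^\Delta\log(1/p)}=c_H(\delta):=
\begin{cases}
\min\{\theta,\ \tfrac12\delta^{2/v(H)}\}&\text{if $H$ is regular,}\\
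\theta&\text{if $H$ is irregular.}
\end{cases}
$$

The upper bound comes from planting a hub or a clique. The difficulty lies in the lower bound.

### Previous work

Chatterjee and Dembo [5] showed that $\phi$ gives the logarithmic upper tail of $t(H,\mathcal G_{n,p})$ when $p$ is at least a small negative power of $n$. Cook, Dembo and Pham [8] extended this to $p\gg n^{-1/(\Delta+1)}$. Lubetzky and Zhao [13] proved Theorem 1 for cliques, and [3] proved it in general.

The proof in [3] writes $W=p+U$ and expands $t(H,W)$ in the densities $t(F,U)$ of the subgraphs $F\subseteq H$. It then needs four separate arguments.

1. Fractional matchings, König's theorem and a Hölder inequality with perturbed exponents identify the negligible $F$.
2. Irregular bipartite $F$ are reduced to paths by a 2-matching lemma, proved with Hall's theorem, König's edge-colouring theorem and augmenting paths. Paths are handled by an induction with changing degree thresholds.
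3. Regular non-bipartite graphs are handled by deleting a vertex.
4. Regular bipartite graphs are reduced to cycles, for which a threshold is chosen by repeated pigeonholing.

Cook and Dembo [7] refined this argument into a stability theorem. Cook and Nguyen [9] recover the lower bound from a theorem on hypergraphs with suitable covering properties, using fractional hypergraph theory and a class of vertex labelings.

A parallel line of work treats the upper tail probability through planted subgraphs, which correspond to weights in $\{p,1\}$. This was done for regular $H$ by Harel, Mousset and Samotij [11] and Basak and Basu [1]. For irregular $H$ it was done by Basak and Karmakar [2] and by Cohen Antonir, Harel, Mousset and Samotij [6]. These papers reach smaller $p$ for the probabilistic problem, and they also rest on determining which subgraphs of $H$ contribute. I know of no earlier proof of Theorem 1 that avoids such an analysis.

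### What is new

The contribution of this paper is the proof. We show that any weighted graph of entropy $O(n^2p^\Delta\log(1/p))$ is bounded above, up to negligible errors, by a *disconnected* weighted graph with two pieces. One piece is a hub attached to a background of constant weight $p$. The other has $o(n)$ vertices. A connected graph $H$ must land in a single piece, and the two possibilities give the two terms of $c_H(\delta)$.

The same error estimates apply to every graph of maximum degree at most $\Delta$, so this one decomposition replaces all four arguments above. The proof has no classification of subgraphs, no matching theory, no reduction to paths or cycles, and no distinction between bipartite and non-bipartite graphs. Sections 2–4 contain the whole proof and assume no result from the papers cited.

Several ingredients are borrowed.

- The use of Finner's inequality [10] together with a degree threshold comes from [13].
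- Choosing a threshold by pigeonholing, the two constructions and the final convexity argument are as in [3].
- A different truncation of small weights appears in Liu and Zhao [12].
- Lemma 2(b) is a version of the classical Schur test. For regular $H$ and unweighted hosts, the principle that an edge with a small product of endpoint degrees lies in few copies of $H$ is used in [11] and [1].
- Basak and Basu [1] also split a graph into two parts so that few copies of a regular $H$ use both.

### Notation

Throughout,

$$
q=p^\Delta,\qquad \ell=\log(1/p).
$$

We give $\Omega=[n]$ the uniform probability measure $\mu$, so all integrals are averages. For $f\ge0$ we write $\|f\|=(\int f^\Delta)^{1/\Delta}$. Note that $\|f\|^\Delta\le\int f$ when $0\le f\le1$.

## 2. Two forms of Hölder's inequality

**Lemma 2.** *Let $f_1,\dots,f_k\ge0$ be functions of finitely many variables $x_u\in\Omega$. Suppose each variable appears in at most $\Delta$ of the functions.*

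**(a)** (Finner) *We have $\int\prod_i f_i\le\prod_i\|f_i\|$.*

**(b)** *Suppose also that $f_1=f(x_u,x_w)$ with $u\ne w$, that no other $f_i$ involves both $x_u$ and $x_w$, and that*

$$
f\le1,\qquad \max_x\int f(x,y)\,dy\le r,\qquad \max_y\int f(x,y)\,dx\le s.
$$

*Then $\int\prod_i f_i\le(rs)^{1/\Delta}\prod_{i\ge2}\|f_i\|$.*

*Proof.* (a) Pick a variable $x_u$. After adding factors equal to $1$, we may assume that exactly $\Delta$ factors involve it. Hölder's inequality in $x_u$ replaces each of them by $(\int f_i^\Delta\,dx_u)^{1/\Delta}$. This removes the variable and preserves every norm. Repeat until no variable is left.

(b) Again adding factors equal to $1$, let $g_1,\dots,g_{\Delta-1}$ be the other factors involving $x_u$, and let $h_1,\dots,h_{\Delta-1}$ be the other factors involving $x_w$. Since $f\le f^{2/\Delta}$,

$$
f\prod_{i=1}^{\Delta-1}g_ih_i\ \le\ (f^{1/\Delta}g_1)\,(f^{1/\Delta}h_1)\prod_{i=2}^{\Delta-1}(g_ih_i).
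$$

Freeze all variables except $x_u$ and $x_w$. Integrating over these two gives

$$
\iint fg_1^\Delta\le r\int g_1^\Delta,\qquad
\iint fh_1^\Delta\le s\int h_1^\Delta,\qquad
\iint(g_ih_i)^\Delta=\int g_i^\Delta\int h_i^\Delta .
$$

Hölder's inequality for the $\Delta$ bracketed factors therefore yields

$$
\iint f\prod_i g_ih_i\,dx_u\,dx_w\le(rs)^{1/\Delta}\prod_i\Big(\int g_i^\Delta\,dx_u\Big)^{1/\Delta}\Big(\int h_i^\Delta\,dx_w\Big)^{1/\Delta}.
$$

Now apply (a) to the remaining variables. ∎

## 3. The counting bound

For a connected graph $H$ of maximum degree at most $\Delta$, and for $\alpha,\beta\ge0$, put

$$
T_H(\alpha,\beta)=P_{H^*}(\alpha)+\mathbf 1\{H\text{ is $\Delta$-regular}\}\,\beta^{v(H)/2}.
$$

**Proposition 3.** *Fix $c>0$. Let $p=p(n)\to0$, and let $W=W_n:\Omega^2\to[0,1]$ be symmetric with $\frac12\int I_p(W)\le cq\ell$. Then there are $\alpha=\alpha_n\ge0$ and $\beta=\beta_n\ge0$ with $\alpha+\beta/2\le c+o(1)$ such that*

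$$
t(H,W)\le\big(T_H(\alpha,\beta)+o(1)\big)\,p^{e(H)}
$$

*for every fixed connected graph $H$ of maximum degree at most $\Delta$.*

*Proof.* **Step 1: from entropy to total weight.** We use two elementary bounds:

$$
I_p(z)\ge z\log(z/p)-z\quad(0\le z\le1),\qquad\quad I_p(z)\ge\frac{(z-p)^2}{2z}\quad(p\le z\le1).
$$

The first holds because $(1-z)\log\frac{1-z}{1-p}\ge p-z$. The second holds because $I_p(p)=I_p'(p)=0$ and $I_p''\ge1/z$ on $(p,z)$.

Let

$$
U=W\,\mathbf 1\{W>\ell^{-2}\},\qquad R=(W-p)\,\mathbf 1\{p<W\le\ell^{-2}\},
$$

so that $W\le p+U+R$. The two bounds give, pointwise,

$$
(\ell-2\log\ell-1)\,U\le I_p(W),\qquad R^\Delta\le R^2\le2\ell^{-2}I_p(W).
$$

Integrating, we obtain

$$
m:=\int U\le(2c+o(1))\,q,\qquad \|U\|\le m^{1/\Delta}=O(p),\qquad \|R\|\le(4cq/\ell)^{1/\Delta}=o(p).\tag{1}
$$

**Step 2: partition the vertices.** Let $d(x)=\int U(x,y)\,dy$, so that $\int d=m$. Let $K$ be an integer tending to infinity slowly enough that $K^{4K}q\le1$.

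The $K$ intervals $(b/K^2,b]$ with $b\in\{1,K^{-2},\dots,K^{-2(K-1)}\}$ are disjoint. So for one of these values of $b$, the set $N=\{b/K^2<d\le b\}$ satisfies

$$
\int_N d\le m/K=o(q).\tag{2}
$$

Define the hub, the low-degree vertices and the middle vertices by

$$
A=\{d>b\},\qquad L=\{d\le Kq/b\},\qquad M=\Omega\setminus(A\cup L).
$$

The choice of $K$ gives $Kq\le b^2$, so these three sets partition $\Omega$. By Markov's inequality, $\mu(A)=O(q/b)$ and $\mu(L^c)=O(b/K)$. Hence

$$
\mu(L^c)=o(1),\qquad \mu(A)\,\mu(L^c)=o(q).\tag{3}
$$

**Step 3: disconnect the graph.** Define

$$
W_0=\begin{cases}
p&\text{on }L\times L,\\
U&\text{on }(A\times L)\cup(L\times A)\cup(M\times M),\\
0&\text{elsewhere.}
\end{cases}
$$

We claim that

$$
t(H,W)\le t(H,W_0)+o(p^{e(H)}).\tag{4}
$$

Let $D=\{d\le b/K^2\}$, so that $A^c=N\cup D$. Put

$$
E_1=p\,\mathbf 1_{L^c\times\Omega},\qquad
E_2=U\,\mathbf 1_{A\times L^c},\qquad
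E_3=U\,\mathbf 1_{\Omega\times N},\qquad
E_4=U\,\mathbf 1_{L\times D}.
$$

Writing $E^{\mathsf T}(x,y)=E(y,x)$, we have

$$
W\le W_0+R+\sum_{i=1}^4\big(E_i+E_i^{\mathsf T}\big).\tag{5}
$$

To check this, start from $W\le p+U+R$. The constant $p$ is covered by $W_0$ on $L\times L$ and by $E_1+E_1^{\mathsf T}$ elsewhere. Up to transposition, every pair on which $W_0$ omits $U$ lies in $A\times L^c$ or in $L\times A^c$. On the first set $U$ is covered by $E_2$, and on the second by $E_3+E_4$.

By (1), all ten functions on the right of (5) have norm $O(p)$. Each of them except $W_0$ is also small in one of the two senses of Lemma 2:

- $R,E_1,E_2,E_3$ have norm $o(p)$. This follows from (1)–(3), because
$$
\|E_1\|^\Delta=q\,\mu(L^c),\qquad \|E_2\|^\Delta\le\mu(A)\mu(L^c),\qquad \|E_3\|^\Delta\le\int_Nd .
$$
- $E_4$ satisfies the bounds in Lemma 2(b) with $r=Kq/b$ and $s=b/K^2$. Thus $(rs)^{1/\Delta}=(q/K)^{1/\Delta}=o(p)$.

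The same holds for the transposes, with $r$ and $s$ exchanged.

Orient the edges of $H$ arbitrarily, substitute (5) on each edge, and expand into $10^{e(H)}$ integrals. One of them is $t(H,W_0)$. Every other one has a small factor on some edge, so it is $o(p)\cdot O(p)^{e(H)-1}$ by Lemma 2. Part (b) applies because no two edges of $H$ have the same pair of endpoints. This proves (4).

**Step 4: count.** Put

$$
\alpha=\frac1q\int_{A\times L}U,\qquad \beta=\frac1q\int_{M\times M}U .
$$

Then $2\alpha+\beta\le m/q\le2c+o(1)$, as required. Also

$$
\|U\mathbf 1_{A\times L}\|\le\alpha^{1/\Delta}p,\qquad \|U\mathbf 1_{M\times M}\|\le\beta^{1/\Delta}p .
$$

If $u\in V(H)$ has degree less than $\Delta$, then Lemma 2(a) has room for the extra factor $\mathbf 1_{L^c}(x_u)$. So the maps $x:V(H)\to\Omega$ with $x_u\notin L$ contribute at most $\mu(L^c)^{1/\Delta}\|W_0\|^{e(H)}=o(p^{e(H)})$ to $t(H,W_0)$. We may therefore restrict to maps that send every vertex of degree less than $\Delta$ into $L$.

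The function $W_0$ vanishes between $M$ and $A\cup L$, and $H$ is connected. So each remaining map of nonzero weight is of one of two kinds.

- *Its image lies in $M$.* Then $H$ is $\Delta$-regular. By Lemma 2(a), these maps contribute at most
$$
(\beta^{1/\Delta}p)^{e(H)}=\beta^{v(H)/2}p^{e(H)}.
$$
- *Its image lies in $A\cup L$.* Let $S$ be the set of vertices sent to $A$. They all have degree $\Delta$, and $W_0=0$ on $A\times A$, so $S\in\mathcal S(H)$. Exactly $\Delta|S|$ edges go between $A$ and $L$, and all other edges have weight $p$. By Lemma 2(a), the maps with a given $S$ contribute at most
$$
(\alpha^{1/\Delta}p)^{\Delta|S|}\,p^{e(H)-\Delta|S|}=\alpha^{|S|}p^{e(H)}.
$$

These bounds sum to $T_H(\alpha,\beta)p^{e(H)}$. Together with (4), this proves the proposition. ∎

## 4. Proof of Theorem 1

**Lower bound.** Fix $0<c<c_H(\delta)$, and suppose that $\phi(H,n,p,\delta)<cn^2q\ell$ for infinitely many $n$. For each such $n$, take a weighted graph witnessing this and change its diagonal entries to $p$. The resulting $W$ satisfies

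$$
\tfrac12\int I_p(W)\le cq\ell,\qquad t(H,W)\ge(1+\delta)p^{e(H)}.
$$

Apply Proposition 3 and take a limit point of $(\alpha_n,\beta_n)$. This gives a point of the triangle $\{\alpha,\beta\ge0:\ \alpha+\beta/2\le c\}$ at which $T_H\ge1+\delta$.

The function $T_H$ is convex, so its maximum on the triangle is attained at a corner. Its values at the corners are

$$
1,\qquad P_{H^*}(c),\qquad 1+\mathbf 1\{H\text{ is regular}\}\,(2c)^{v(H)/2}.
$$

All three are less than $1+\delta$, because $c<c_H(\delta)$. This is a contradiction.

**Upper bound.** Fix $\alpha,\beta\ge0$. Partition $[n]$ into sets $A,M,L$ with $|A|=\lfloor\alpha qn\rfloor$ and $|M|=\lfloor\sqrt{\beta q}\,n\rfloor$. Let $G$ give weight $1$ to the edges between $A$ and $L$ and to the edges inside $M$, and weight $p$ to all other edges of $K_n$. Since $I_p(1)=\ell$, its entropy is at most $(\alpha+\beta/2)n^2q\ell$.

We have $nq\to\infty$ and $|L|\sim n$. So for each $S\in\mathcal S(H)$, the injective maps sending $S$ into $A$ and all other vertices into $L$ contribute

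$$
(\alpha^{|S|}+o(1))\,q^{|S|}\,p^{e(H)-\Delta|S|}=(\alpha^{|S|}+o(1))\,p^{e(H)}
$$

to $t(H,G)$. If $H$ is regular, the injective maps into $M$ contribute a further $(\beta^{v(H)/2}+o(1))p^{e(H)}$. Therefore

$$
t(H,G)\ge\big(T_H(\alpha,\beta)-o(1)\big)\,p^{e(H)}.\tag{6}
$$

Thus $G$ is feasible for large $n$ whenever $T_H(\alpha,\beta)>1+\delta$. Taking $\beta=0$ and $\alpha\downarrow\theta$ gives the bound $\theta$. For regular $H$, taking $\alpha=0$ and $\beta\downarrow\delta^{2/v(H)}$ gives the bound $\frac12\delta^{2/v(H)}$. ∎

## 5. Consequences

The companion results of [3] follow quickly. Nothing in this section is needed for Theorem 1.

**The upper tail probability.** As in [3], we pass from $\phi$ to probabilities by a published large deviation principle. By [8, Theorem 1.1], for fixed $H$ of maximum degree $\Delta$, fixed $\delta>0$ and $n^{-1/(\Delta+1)}\ll p\ll1$,

$$
(1-o(1))\,\phi(H,n,p,\delta-o(1))\le-\log\mathbb P\big(t(H,\mathcal G_{n,p})\ge(1+\delta)p^{e(H)}\big)\le(1+o(1))\,\phi(H,n,p,\delta+o(1)).
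$$

The function $\phi$ is monotone in $\delta$, and $c_H$ is continuous. So for $H$ as in Theorem 1 and $p$ in this range,

$$
\mathbb P\big(t(H,\mathcal G_{n,p})\ge(1+\delta)p^{e(H)}\big)=\exp\big[-(c_H(\delta)+o(1))\,n^2p^\Delta\log(1/p)\big].
$$

This contains [3, Corollary 1.6].

**Disconnected graphs and joint constraints.** For disconnected $H$, define $T_H$ as the product of $T_{H'}$ over the components $H'$ of $H$, always with the same $\Delta$. Homomorphism densities multiply over components, and the numbers $\alpha,\beta$ in Proposition 3 do not depend on $H$. Hence Proposition 3 and (6) hold for all graphs of maximum degree at most $\Delta$.

Let $H_1,\dots,H_k$ have maximum degree $\Delta$, fix $\delta_1,\dots,\delta_k>0$, and let $n^{-1/\Delta}\ll p\ll1$. Then the least entropy of a weighted graph $G$ with $t(H_i,G)\ge(1+\delta_i)p^{e(H_i)}$ for all $i$ is asymptotic to

$$
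n^2q\ell\cdot\min\big\{\alpha+\beta/2\ :\ \alpha,\beta\ge0,\ \ T_{H_i}(\alpha,\beta)\ge1+\delta_i\text{ for all }i\big\}.
$$

For the lower bound, take a limit point of $(\alpha_n,\beta_n)$ as in Section 4. For the upper bound, apply (6) at a minimiser with $\alpha$ slightly increased, noting that each $T_{H_i}$ is strictly increasing in $\alpha$. This recovers the formula for disconnected graphs in [3, Section 9] and the formula for joint upper tails of S. Bhattacharya and Dembo [4].

**Regular graphs at smaller densities.** Let $H$ be connected and $\Delta$-regular, and let $n^{-2/\Delta}\ll p\ll n^{-1/\Delta}$. In Step 2, let $K$ grow slowly enough that also $K^{2K}nq\to0$. Then $|A|=O(nq/b)=o(1)$, so for large $n$ the set $A$ is empty and $\alpha=0$. The construction in Section 4 with $\alpha=0$ needs only $n\sqrt q\to\infty$. Hence $\phi(H,n,p,\delta)\sim\frac12\delta^{2/v(H)}n^2q\ell$, which is [3, Remark 8.3].

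**Graphons.** Sections 2 and 3 hold on any probability space $\Omega$, with suprema in place of maxima. The construction in Section 4 also works on $[0,1]$, with $\mu(A)=\alpha q$ and $\mu(M)=\sqrt{\beta q}$. This gives the graphon form of Theorem 1 in [3, Section 3].
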